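\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear]{natbib}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\bm{1}}

\begin{document}

\title{Bayesian inference for epidemics from imperfect contact tracing with unknown contact rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Jewell and Roberts combines contact tracing records and case times in one likelihood, provided that contact rates are known and that every contact in a tracing window is reported correctly. This paper removes both conditions. We derive the exact likelihood when contacts may be forgotten, misdated, misattributed or invented, and when tracing is recursive and changes the course of the epidemic. We then show that transmission can be learned when contact rates, reporting probabilities and infection times are all unknown. From $n$ suitable tracing lists, collected in one outbreak on an arbitrary network, the probability of infection per contact can be estimated at the optimal rate $n^{-1/2}$, and an unknown infectivity profile can be estimated consistently. The posterior distribution concentrates accordingly. Counterexamples show that the conditions on the tracing window cannot be dropped.
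\end{abstract}

\section{Introduction}

When a case of a notifiable disease is confirmed, investigators ask whom it has recently met. The resulting contact tracing data (CTD) bear on a quantity which case times alone do not reveal: the probability that one contact passes on infection. The answers are incomplete, however, and the investigators act on them while the outbreak continues. Often nobody knows how frequently the contacts in question normally occur.

\citet{JR} brought CTD into the data augmentation framework of \citet{OR}. Their Theorem 1 gives a likelihood which is geometric during traced periods and Poisson otherwise. It assumes known contact rates and complete, exact records within each window. They exclude networks of unknown frequency, on which rate and probability are confounded, and suggest expert opinion as the remedy for selective reporting.

This paper obtains the likelihood without those assumptions (Theorem \ref{th:lik}). A likelihood with more unknowns is of little use unless they can be told apart, so we also prove that the transmission probability can be recovered from the observed data of a single outbreak (Theorem \ref{th:p}). The same is true of the whole infectivity profile (Theorem \ref{th:profile}), and the posterior distribution finds both (Theorem \ref{th:post}). The error bounds do not depend on the network, the contact rates or the reporting probabilities.

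Later work has treated parts of the problem. \citet{Bu} infer epidemics on dynamic networks whose changes are recorded. \citet{Camp} use imperfectly reported, undated contacts to reconstruct transmission trees. \citet{Kenah} estimates the hazard of infectious contact nonparametrically from observed infection times, without splitting it into a rate and a probability. \citet{Asa1} gives a complete-data likelihood for noisy network observations, in which the latent network remains to be integrated out. \citet{Asa2} obtains asymptotic identifiability by assuming that the normalised information has a positive definite limit. We know of no earlier consistency theorem for the per-contact probability when rates, reporting and infection times are all unknown.

Several of our tools are borrowed. The ignorability of designs driven by observed data goes back to \citet{Rubin}; see \citet{CG} for processes and \citet{SBB} for link tracing. The sum over assignments in Theorem \ref{th:lik} has the form familiar in multi-target tracking \citep{GF}. Removing unknown rates by conditioning on counts is the idea of the self-controlled case series \citep{Far}. Our moment identity resembles the cross-relation of blind channel identification \citep{Xu}. Related problems with random shifts are studied by \citet{Big}, for a known shift distribution, and by \citet{Abbe}, on a finite cycle. The passage from tests to posteriors follows \citet{Sch} and \citet{Bar}.

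Section \ref{s:mot} gives a motivating example and Section \ref{s:model} sets out the model. Section \ref{s:lik} presents the likelihood. Sections \ref{s:est} and \ref{s:bayes} concern estimation and the posterior, and Section \ref{s:case} returns to the example. All proofs are in the Supplementary Material which follows the references.

\section{Motivating Example}\label{s:mot}

In the avian influenza model of \citet{JR}, poultry holdings are linked by feed deliveries, slaughterhouse visits and company ownership. Frequencies are available for the first two networks only, so traced company contacts cannot be used. On the other two, a forgotten visit is treated as a visit that never happened.

Suppose that a holding is notified and lists its outgoing contacts for the past three weeks. Consider only those recipients later shown to have escaped infection. Early in the window the holding was not infectious, and contacts with these recipients appear at some unknown baseline rate. Later they appear at $1-p$ times that rate, where $p$ is the transmission probability, because any contact which transmitted has removed its recipient from consideration. The contact rate and the reporting probability cancel from the ratio. The difficulty is that the change happens at an unobserved time, different for every case, and that each list may be very short. We show that two entries per list are enough.

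\section{A continuous time model of transmission and tracing}\label{s:model}

A finite population is followed over $[0,T]$. Each directed edge $e$ has a source and a recipient, and we write $e\to j$ if the recipient is $j$. A pair may be joined by one edge per network. Spatial and background infection are represented by edges which are never traced.

Let $I_j$ and $N_j$ be the infection and notification times of $j$. We collect in $\bm D$ everything that can be drawn at time $0$: the initial cases and their infection times, each individual's course of infection (such as its latent period and time to spontaneous notification), and any randomisation used by the investigators. The law of $\bm D$ is arbitrary.

\paragraph{Contacts.} Contacts on $e$ occur with bounded intensity $r_e(t)$. A contact transmits with probability $\pi_e(t)$, which is zero unless the recipient is susceptible just before $t$. Other contacts are called \emph{idle}.

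We write a contact as $c=(e,t,z,h)$, with $z$ and $h$ in Borel spaces. The \emph{account} $z$ is what would be said about the contact if it were reported, for example a source, a recipient and a date, any of which may be wrong. The hidden attributes $h$ govern whether it is reported, for example how long each party remembers it. Given $(e,t)$, the pair $(z,h)$ has density $g_1$ if the contact transmits and $g_0$ if it is idle, with respect to a fixed probability kernel $G(e,t;dz,dh)$. Reporting may therefore be biased towards or against the contacts that mattered. Invented contacts are idle contacts on dummy edges.

Let $m(dc)$ be counting measure in $e$, times $dt$, times $G$. The intensities of transmitting and idle contacts with respect to $m$ are
\[
\alpha(c)=r_e(t)\pi_e(t)g_1(c),\qquad \omega(c)=r_e(t)\{1-\pi_e(t)\}g_0(c).
\]
They may depend in any measurable way on a parameter $\theta$, on $\bm D$, on the infection times before $t$, and on the investigators' actions before $t$.

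\paragraph{Tracing.} The investigators follow a \emph{protocol} with a bounded number of steps. Step $s$ consists of a time, an action (such as a test, quarantine or cull) and a \emph{question}, which is a measurable set $W_s$ of contacts with earlier times. The answer gives the accounts of the contacts that lie in $W_s$, and says in which previous answers each has appeared. An interview of case $i$, for instance, asks for the contacts of $i$ in $[N_i-w,N_i)$ which $i$ still remembers.

Each step may be any measurable function of the previous answers and of the notifications, removals and test results available at its time. These disease observations are determined by $\bm D$, the infection times so far, and the previous actions. Contacts of contacts may thus be traced, and tracing may feed back into the epidemic.

The \emph{label} of a contact is $\ell(c)=\{s:c\in W_s\}$. The CTD form the multiset $Y$ of \emph{records} $(z,\ell(c))$ of contacts with $\ell(c)\neq\emptyset$. Since $Y$ contains all the answers, the protocol can be replayed from $(\bm D,\bm I,Y)$. The functions $\alpha$, $\omega$ and $\ell$ are then known on the whole contact space.

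\section{Incorporating imperfect contact tracing data}\label{s:lik}

Let $\nu$ be the product of the $z$-marginal of $m$ and counting measure on nonempty labels. Write $\E_m[\,\cdot\mid\cdot\,]$ for fixed regular conditional expectations under the normalised measure $m$. For a record $y=(z,B)$, let $\tau_y$ be the conditional law under $m$ of the true time given $z$. It is a point mass if dates are exact, and is spread over a day if they are rounded. Define
\begin{align*}
\lambda_j(t)&=\sum_{e\to j}r_e(t)\pi_e(t), &
\lambda_j^\circ(t)&=\sum_{e\to j}\int\alpha\,\ind[\ell=\emptyset]\,G(e,t;dz,dh),\\
\mu(y)&=\E_m\big[\omega\,\ind[\ell=B]\bigm| z\big], &
\lambda_j^\bullet(y,t)&=\E_m\big[\alpha\,\ind[e\to j,\ \ell=B]\bigm| z,t\big].
\end{align*}
Here $\lambda_j$ is the total infection rate of $j$, the terms $\lambda^\circ_j$ and $\lambda^\bullet_j$ describe its unrecorded and recorded parts, and $\mu$ is the intensity of idle records. Put
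\[
A=\sum_j\int_0^T\lambda_j(t)\,dt+\int\mu\,d\nu,\qquad \Lambda_\nu=\sum_{k\ge0}\frac{\nu^{\otimes k}}{k!},
\]
and regard $\Lambda_\nu$ as a measure on finite multisets. It does not depend on $\theta$.

\begin{theorem}\label{th:lik}
For every protocol, the joint law of $(\bm I,Y)$ given $\bm D$ is $L(d\bm I,Y)\Lambda_\nu(dY)$. If $\mathcal J$ is the set of individuals infected by a contact during $[0,T]$, then
\begin{equation}\label{eq:gen}
L=e^{-A}\sum_{\sigma}\ \prod_{j:\sigma_j=0}\lambda_j^\circ(I_j)\,dI_j
\prod_{j:\sigma_j\ne0}\lambda^\bullet_j(\sigma_j,I_j)\,\tau_{\sigma_j}(dI_j)
\prod_{y\in Y\setminus\sigma(\mathcal J)}\mu(y),
\end{equation}
where $\sigma$ runs over the maps $\mathcal J\to Y\cup\{0\}$ which use no record twice.

Suppose that accounts of transmitting contacts name the recipient correctly, and let $Y_j$ be the records naming $j$ as recipient. Then
\begin{equation}\label{eq:prod}
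L=e^{-A}\prod_{y\in Y}\mu(y)\prod_{j\in\mathcal J}\Big\{\lambda_j^\circ(I_j)\,dI_j+\sum_{y\in Y_j}\frac{\lambda_j^\bullet(y,I_j)}{\mu(y)}\,\tau_y(dI_j)\Big\},
\end{equation}
where each denominator is cancelled against the first product before evaluation.

See Supplementary Material A for proof.
\end{theorem}

The unrecorded contacts have been integrated out, and the number of terms in \eqref{eq:prod} is linear in the numbers of infections and records. The protocol enters only through the steps actually taken. Multiplying by the law of $\bm D$ supplies the usual factors for the times from infection to notification.

To recover the result of \citet{JR}, let accounts be exact and recall perfect. Let $\mathcal W_e$ be the set of times at which $e$ was traced. Write $r_y,\pi_y$ for the rate and probability at the edge and time of record $y$, and let $\delta_y$ indicate that $y$ caused an infection. Then $\lambda_j^\circ(t)=\sum_{e\to j}r_e(t)\pi_e(t)\ind[t\notin\mathcal W_e]$, and each term of \eqref{eq:gen} has density
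\[
\Big\{e^{-\sum_e\int_{\mathcal W_e}r_e}\prod_y r_y\Big\}\ \prod_y\pi_y^{\delta_y}(1-\pi_y)^{1-\delta_y}\ \ e^{-\sum_j\int\lambda_j^\circ}\prod_{j:\sigma_j=0}\lambda_j^\circ(I_j).
\]
When the rates are known functions of time, the factor in braces is constant. What remains is their likelihood, read as in their proof, with every individual contributing both its traced and its untraced periods.

Unknown rates can also be integrated out exactly. Suppose that accounts name the edge correctly and that the rates are constants with independent $\mathrm{Gamma}(a_e,b_e)$ priors. Write $A=\sum_er_eA_e$, and let $n_e$ count the records on $e$. As a function of the rates, \eqref{eq:prod} is $\prod_e r_e^{n_e}e^{-r_eA_e}$ times a product over $j$ of affine functions of the rates into $j$. Integration therefore replaces $r_e$ in $\lambda_j^\circ$ by $(a_e+n_e)/(b_e+A_e)$, and replaces $r_e^{n_e}e^{-r_eA_e}$ by
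\[
\frac{\Gamma(a_e+n_e)}{\Gamma(a_e)}\,\frac{b_e^{a_e}}{(b_e+A_e)^{a_e+n_e}}.
\]

\section{Estimation without contact rates or infection times}\label{s:est}

Fix a set $\mathcal E$ of edges which share an infectivity profile $\phi:\mathbb R\to[0,1]$, with $\phi=0$ on the negative half-line. Let $J_i\ge I_i$ be the unobserved onset of infectiousness of $i$, determined by $I_i$ and $\bm D$, and put $\Delta_i=(N_i-J_i)^+$. We need two conditions on the tracing of $\mathcal E$. Nothing further is assumed about other edges or about the reporting of transmitting contacts.

\begin{description}
\item[(H1)] An interviewed case $i$ lists its outgoing contacts on $\mathcal E$ during $[N_i-w,N_i)\subset[0,T]$, and the entries it gives are accurate in edge and time. Within this window, while the recipient is susceptible and the edge $e$ is free of control measures, contacts occur at a constant rate $r_e$ and transmit with probability $\phi(t-J_i)$. Those that are idle are reported with probability $\rho_e$. The constants $r_e$ and $\rho_e$ are unknown and may differ on every edge.
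\item[(H2)] At a later step the list is \emph{settled}, and some of its edges are declared \emph{cleared}. An edge may be cleared only if its recipient was susceptible at $N_i$, it was free of controls during the window, and no other question has yet covered it. No decision up to and including the settlement depends on the dates in the list.
\end{description}

For example, the named recipients may be given a perfect test at once, after which the dates may be used freely. Alternatively one may wait out the longest time from infection to notification, acting meanwhile on the names alone.

Call a list \emph{usable} if it has at least two entries on cleared edges. We keep only these entries, recorded as lags $u=N_i-t$. Fix $n$ and take the first $n$ usable lists in order of settlement. For a function $X(u,v)$, let $X_l$ be its average over ordered pairs of distinct entries of list $l$, with $X_l=0$ if there is no $l$th list. Put $\bar X=n^{-1}\sum_{l\le n}X_l$.

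\paragraph{The transmission probability.} Let $\phi=pq$, where $p\in(0,1]$ is unknown and $q$ is a known measurable shape with values in $[0,1]$. Assume that $Q(x)=\int_0^xq$ is positive for $x>0$. We treat two settings.
\begin{description}
\item[(a)] The shape $q$ is arbitrary, and $\Delta_i\le d$ for all cases, where $0<d<w$.
\item[(b)] Infectivity is constant, $q=1$ on $[0,\infty)$, and the $\Delta_i$ are unrestricted.
\end{description}
Fix $d_0,\gamma>0$. Call a list \emph{informative} if $\Delta_i\ge d_0$ in setting (a), or if $d_0\le\Delta_i\le w-d_0$ in setting (b). Let $\mathcal A$ be the event that at least $\gamma n$ of our lists are informative. The analyst does not need to know which they are.

In setting (a), put $\chi(u)=\ind[u>d]/(w-d)$, and let $\zeta_u$ be the signed measure $\chi(u)\,dx-\delta_u(dx)$ restricted to $[0,d]$. For a function $\Psi$ which vanishes on the negative half-line, and for $a,b\in[0,d]$, define
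\begin{equation}\label{eq:UV}
\begin{aligned}
U_{ab}^\Psi(u,v)&=\iint\Psi\big(\min\{x-a,\,x'-b\}\big)\,\zeta_u(dx)\,\zeta_v(dx'),\\
V_{ab}^\Psi(u,v)&=\chi(v)\int\Psi(x-a)\Psi(x-b)\,\zeta_u(dx).
\end{aligned}
\end{equation}
Take $U=U_{00}^Q$ and $V=V_{00}^Q$. In setting (b), measure time in units of $w$ and take
\[
U=(1-2u)(1-2v),\qquad V=(1-2u)\{v(2-3v)-2u(1-u)\}.
\]
In both settings let $\hat p$ be the point of $[0,1]$ nearest to $\bar U/\bar V$, with $\hat p=0$ if $\bar V\le0$.

\begin{theorem}\label{th:p}
Assume (H1), (H2), and either (a) or (b). There is a constant $C$, depending only on $q,w,d,d_0$ and $\gamma$, such that for all $n\ge1$ and $\kappa>0$
\[
\Prob\Big(\mathcal A\cap\Big\{|\hat p-p|>\frac Cp\sqrt{\frac\kappa n}\Big\}\Big)\le3e^{-\kappa}.
\]
See Supplementary Material B for proof.
\end{theorem}

\paragraph{The whole profile.} The shape need not be known. Write $\Phi(x)=\int_0^x\phi$. To fix the meaning of onset, choose a function $\underline\Phi$ which is positive on $(0,d]$. Let $\mathcal Q$ be the class of functions $\Psi(x)=\int_0^x\psi$ on $[0,d]$ with $0\le\psi\le1$ and $\Psi\ge\underline\Phi$, extended by zero to $x<0$. Let $\hat\Phi$ minimise over $\mathcal Q$ the discrepancy
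\[
\mathcal D(\Psi)=\sup_{a,b\in[0,d]}\big|\bar U_{ab}^\Psi-\bar V_{ab}^\Psi\big|.
\]

\begin{theorem}\label{th:profile}
Assume (H1) and (H2), that $\Delta_i\le d<w$ for all cases, and that $\Phi\in\mathcal Q$. Let $\mathcal A$ be as in setting (a). For every $\varepsilon>0$ there are $C_1,c_1>0$, depending only on $\varepsilon,\underline\Phi,w,d,d_0$ and $\gamma$, such that
\[
\Prob\Big(\mathcal A\cap\Big\{\sup_{[0,d_0]}|\hat\Phi-\Phi|>\varepsilon\Big\}\Big)\le C_1e^{-c_1n}.
\]
See Supplementary Material C for proof.
\end{theorem}

\paragraph{Limits.} Neither the rate nor the conditions on the window can be improved in general.

\begin{proposition}\label{pr:sharp}\leavevmode
\begin{enumerate}
\item[(i)] In each of the settings (a) and (b) there are models, with $\Prob(\mathcal A)\to1$ for small $d_0$ and $\gamma$, in which no estimator has error $o_{\Prob}(n^{-1/2})$ uniformly over $p\in[1/3,2/3]$. This remains so if all contacts, infection times and other parameters are known.
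\item[(ii)] Let infectivity be constant. If $\Delta_i\ge w$ for every case, or if (H1) is relaxed to let $\rho_e$ change at $J_i$, then different values of $p$ can give the same law of $(\bm I,Y)$.
\item[(iii)] There is a shape $q$ for which $p=1/2$ and $p=1$ can give the same law of the observed data under (H1) and (H2), although each case has $\Delta_i=d$ with probability $1/2$. Thus in (a) it is not enough that a positive fraction of cases satisfy $\Delta_i\le d$.
\end{enumerate}
See Supplementary Material E for proof.
\end{proposition}

\section{Bayesian Inference}\label{s:bayes}

In practice one would use all the data, by placing a prior $\Pi$ on $\theta$ and treating $\bm I$ and $\bm D$ as missing data in Theorem \ref{th:lik}. With exact dates, each $I_j$ has atoms at recorded contact times, which is the structure explored by the reversible jump sampler of \citet{JR}. With rounded dates the atoms disappear.

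The estimators of Section \ref{s:est} show that this posterior can be trusted. Let $\theta_0$ be the true parameter, with probability $p_0$ and cumulative profile $\Phi_0$. Let $\mathcal K$ be the Kullback--Leibler divergence $\mathrm{KL}(\Prob_{\theta_0}\|\mathbb M)$ between the laws of the observed data under $\theta_0$ and under the prior predictive distribution $\mathbb M=\int\Prob_\theta\,\Pi(d\theta)$.

\begin{theorem}\label{th:post}\leavevmode
\begin{enumerate}
\item[(i)] Suppose that every $\theta$ satisfies the conditions of Theorem \ref{th:p}, in the same setting and with the same $q,w,d$. For $\kappa\ge4$,
\[
\Prob_{\theta_0}\Big(\mathcal A\cap\Big\{\Pi\Big(|p-p_0|>\frac C{p_0}\sqrt{\frac\kappa n}\Bigm|\mathrm{data}\Big)>e^{-\kappa/2}\Big\}\Big)\le3e^{-\kappa}+\frac{4(\mathcal K+1)}{\kappa}.
\]
\item[(ii)] Consider a sequence of models in which every $\theta$ satisfies the conditions of Theorem \ref{th:profile} with the same $\underline\Phi,w,d$. If $\Prob_{\theta_0}(\mathcal A)\to1$ and $\mathcal K=o(n)$, then $\Pi(\sup_{[0,d_0]}|\Phi-\Phi_0|>\varepsilon\mid\mathrm{data})\to0$ in probability for every $\varepsilon>0$.
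\item[(iii)] Suppose that $\theta$ has fixed dimension and that the law of $\bm D$ is known. Suppose that, on a fixed neighbourhood of $\theta_0$, the prior density is bounded below and $|\log(\alpha_\theta/\alpha_{\theta_0})|$ and $|\log(\omega_\theta/\omega_{\theta_0})|$ are at most a constant times $|\theta-\theta_0|$, for all contacts and histories (with $0/0=1$). If the expected number of contacts under $\theta_0$ is at most $K\ge1$, then $\mathcal K\le\frac12(\dim\theta)\log K+O(1)$.
\end{enumerate}
See Supplementary Material D for proof.
\end{theorem}

Hence, in a parametric model with $\Prob_{\theta_0}(\mathcal A)\to1$ and $K$ polynomial in $n$, the posterior for $p$ contracts at rate $\sqrt{(\log n)/n}$. The other parameters need not be identifiable.

\section{Case study}\label{s:case}

We check the conditions for the poultry model of \citet{JR}; no new simulations are reported. There $w=21$ days, there is no latent period, and
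\[
q(x)=\frac{e^{1.3x}}{60+e^{1.3x}},\qquad Q(x)=\frac1{1.3}\log\frac{60+e^{1.3x}}{61}.
\]
The time from infection to notification has survival function $\exp\{-0.015(e^{0.8x}-1)\}$, which is below $4\times10^{-20}$ at $d=10$. Conditioning $\bm D$ so that no holding exceeds this value puts us in setting (a). The conditioning changes any probability by at most $4\times10^{-20}$ times the number of holdings.

Take $\mathcal E$ to be the edges of one network into holdings of one production type. Then $p$ is the product of that network's transmission probability and that type's susceptibility. If lists are settled as in (H2), Theorem \ref{th:p} estimates $p$ without the frequency data and without assuming full recall. It applies equally to the company network, provided that transmission there occurs through traceable contacts. Theorem \ref{th:profile} further dispenses with the shape $q$, which was fitted to expert opinion.

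Theorem \ref{th:lik} needs neither (H1) nor (H2). In particular it covers the surveillance strategy of \citet{JR} in which the current posterior, computed from the CTD, decides which holdings are tested and culled next.

\section{Discussion}

Contact tracing can be assimilated exactly without known contact rates or accurate reports. For learning the transmission probability, the place of known rates is taken by the part of the window before the case became infectious, which acts as an internal control. This suggests two changes to field practice. Windows should reach back beyond the plausible onset of infectiousness, and contacts who prove uninfected should be recorded with their dates.

Some questions remain open. Our estimators use only part of the data, and we do not claim that their variance is the smallest possible. Theorem \ref{th:profile} gives no explicit rate. Theorems \ref{th:p}--\ref{th:post} assume accurate dates and recall that does not fade within the window, although Theorem \ref{th:lik} allows both errors and fading. Finally, contacts that follow a fixed timetable fall outside the intensity model used here.

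\appendix
\section*{Supplementary Material}

\section{Proof of Theorem \ref{th:lik}}

For a finite measure $m$, normalising $\Lambda_m=\sum_km^{\otimes k}/k!$ gives the law of a Poisson process. We use three standard facts \citep[Chapters 3 and 4]{LP}. First, $\int\prod_{c\in\eta}f(c)\,\Lambda_m(d\eta)=\exp\int f\,dm$ for $f\ge0$. Secondly, $\Lambda_{m_1+m_2}$ is the image of $\Lambda_{m_1}\otimes\Lambda_{m_2}$ under union. Thirdly, the multivariate Mecke equation says that, for $F\ge0$,
\begin{equation}\label{eq:mecke}
\iint F(Y'\cup\{y_1,\dots,y_k\},\bm y)\,\nu^{\otimes k}(d\bm y)\,\Lambda_\nu(dY')=\int\sum_{\bm y}F(Y,\bm y)\,\Lambda_\nu(dY),
\end{equation}
where the sum is over ordered $k$-tuples of distinct members of the multiset $Y$.

Condition on $\bm D$. Let $\eta_0$ and $\eta_1$ be the sets of idle and transmitting contacts, and let $\eta$ be their union. By the likelihood formula for marked point processes with predictable intensities \citep{Jac}, the density of $(\eta_0,\eta_1)$ with respect to $\Lambda_m\otimes\Lambda_m$ is
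\begin{equation}\label{eq:complete}
\exp\Big\{-\int(\alpha+\omega)\,dm\Big\}\prod_{c\in\eta_0}\omega(c)\prod_{c\in\eta_1}\alpha(c).
\end{equation}

We first deal with the dependence of the questions on the answers. Fix $\eta$, and hence $\bm I$. A candidate labelling $B:\eta\to\{\text{sets of steps}\}$ produces a multiset of records $Y^B$. Replaying the protocol on $(\bm D,\bm I,Y^B)$ gives functions $\alpha^B,\omega^B,\ell^B$.

Exactly one labelling satisfies $B=\ell^B$ on $\eta$, and it is the true one. Indeed, the replayed question $W_s$ depends on $B$ only through the sets $B(c)\cap\{1,\dots,s-1\}$. The equation $B=\ell^B$ therefore determines, successively for $s=1,2,\dots$, which contacts have $s\in B(c)$. This recursion is the actual run of the protocol.

It follows that, for $F\ge0$, the expectation of $F(\bm I,Y)$ is the integral with respect to $\Lambda_m\otimes\Lambda_m$ of
\[
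\sum_BF(\bm I,Y^B)\,e^{-\int(\alpha^B+\omega^B)dm}\prod_{c\in\eta_0}\omega^B(c)\ind[\ell^B(c)=B(c)]\prod_{c\in\eta_1}\alpha^B(c)\ind[\ell^B(c)=B(c)].
\]
The sum over $B$ is absorbed by replacing $m$ with its product with counting measure on labels. By the second fact, contacts with empty and with nonempty labels can then be integrated separately. The functions $F,\alpha^B,\omega^B,\ell^B$ depend on the configuration only through $(\bm I,Y^B)$, so we drop the superscript and take the three groups of contacts in turn.

\begin{enumerate}
\item Idle contacts with empty label affect neither $\bm I$ nor $Y$. By the first fact they integrate to $\exp\int\omega\ind[\ell=\emptyset]\,dm$. The exponential factor becomes
\[
\exp\Big\{-\int\alpha\,dm-\int\omega\,\ind[\ell\ne\emptyset]\,dm\Big\}=e^{-A}.
\]
\item An idle contact with nonempty label affects $(\bm I,Y)$ only through its record $y$. Integrating its other coordinates gives $\mu(y)\nu(dy)$. Together these contacts give $\prod_{y\in Y'}\mu(y)\,\Lambda_\nu(dY')$.
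\item Since $\alpha$ vanishes once the recipient is infected, there is at most one transmitting contact per recipient. The integral over $\eta_1$ is thus a sum over $\mathcal J$, with one integral for each $j\in\mathcal J$. If the contact infecting $j$ has empty label, it enters only through its time and gives $\lambda_j^\circ(I_j)\,dI_j$. Otherwise it enters through its time and its record $y$, and gives $\lambda_j^\bullet(y,I_j)\,\tau_y(dI_j)\,\nu(dy)$.
\end{enumerate}

The data $Y$ are the union of $Y'$ and the records in the third group. Applying \eqref{eq:mecke} turns the integrals over the latter records into the sum over $\sigma$, which proves \eqref{eq:gen}.

If recipients of transmitting contacts are named correctly, then $\lambda_j^\bullet(y,\cdot)=0$ unless $y\in Y_j$. The sets $Y_j$ are disjoint, so the constraint on $\sigma$ holds automatically and the sum factorises into \eqref{eq:prod}. \qed

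\section{Proof of Theorem \ref{th:p}}

From now on $\Delta_l$ is the value of $\Delta$ for the case which gave the $l$th usable list. Let $\mathcal H_l$ be generated by the existence, lengths and values of $\Delta$ of lists $1,\dots,l$, and by the lags in lists $1,\dots,l-1$. These $\sigma$-algebras increase with $l$.

\begin{lemma}\label{le:iid}
Given $\mathcal H_l$, the lags of list $l$, taken in random order, are independent with density
\[
f_l(u)=\frac{1-\phi(\Delta_l-u)}{Z_l},\quad 0<u\le w,\qquad Z_l=\int_0^w\{1-\phi(\Delta_l-u)\}\,du.
\]
\end{lemma}

\begin{proof}
Modify the protocol so that, once the $l$th usable list is settled, all rates are set to zero and no more questions are asked. This changes none of the variables in the statement, and Theorem \ref{th:lik} applies to the modified protocol.

Consider the event that the list belongs to case $i$ and has $k$ entries on cleared edges $e_1,\dots,e_k$. By \eqref{eq:mecke}, these $k$ records may be integrated separately from the remaining records $Y'$. By (H2), moving their dates $t_1,\dots,t_k$ within the window changes no step of the protocol. It therefore changes neither the event considered, nor $A$, nor the factors in \eqref{eq:gen} for infections and for other records.

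None of the $k$ records is used by $\sigma$, because their recipients were susceptible at $N_i$. No other question covers their edges. By (H1), the dates thus enter the joint law only through
\[
\prod_{a=1}^k\mu(y_a)\,\nu(dy_a)=\prod_{a=1}^kr_{e_a}\rho_{e_a}\{1-\phi(t_a-J_i)\}\,dt_a.
\]
So the lags have the stated law given $\bm D$, $\bm I$, $Y'$ and the edges. The variables generating $\mathcal H_l$ are functions of these.
\end{proof}

Below, $*$ is convolution of functions vanishing on the negative half-line, and $\Psi_{ab}(x)=\Psi(x-a)\Psi(x-b)$.

\begin{lemma}\label{le:mom}
Suppose that $\Delta_l\le d<w$, and let $\Psi(x)=\int_0^x\psi$ with $\psi$ bounded. Then $w-d\le Z_l\le w$ and
\[
\E\big[(U^\Psi_{ab})_l\bigm|\mathcal H_l\big]=Z_l^{-2}(\psi*\Phi_{ab})(\Delta_l),\qquad
\E\big[(V^\Psi_{ab})_l\bigm|\mathcal H_l\big]=Z_l^{-2}(\phi*\Psi_{ab})(\Delta_l).
\]
\end{lemma}

\begin{proof}
We omit the index $l$. On $(d,w]$ we have $f=1/Z$, which gives the bounds on $Z$ and $\E\chi(u)=1/Z$. Hence
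\[
\E\,\zeta_u(dx)=\{Z^{-1}-f(x)\}\,dx=Z^{-1}\phi(\Delta-x)\,dx\quad\text{on }[0,d].
\]
Two distinct lags are independent, so the formula for $V$ follows from \eqref{eq:UV}. For $U$, write
\[
\Psi\big(\min\{x-a,\,x'-b\}\big)=\int_0^\infty\psi(y)\,\ind[x\ge y+a]\,\ind[x'\ge y+b]\,dy.
\]
The integral of $\phi(\Delta-x)$ over $x\in[0,d]$ with $x\ge y+a$ is $\Phi(\Delta-y-a)$, and similarly for $x'$. The mean of $U$ is therefore $Z^{-2}\int\psi(y)\Phi_{ab}(\Delta-y)\,dy$.
\end{proof}

We claim that in both settings
\begin{equation}\label{eq:ee}
\E[U_l\mid\mathcal H_l]=p^2v_l,\qquad\E[V_l\mid\mathcal H_l]=p\,v_l,
\end{equation}
where $v_l\ge0$, and $v_l\ge v_*$ for informative lists, with $v_*>0$ depending only on $q,w,d_0$. If there is no $l$th list we take $v_l=0$.

In setting (a), Lemma \ref{le:mom} with $\Psi=Q$ and $\Phi=pQ$ gives \eqref{eq:ee} with $v_l=Z_l^{-2}(q*Q^2)(\Delta_l)$. If $\Delta_l\ge d_0$, then $v_l\ge w^{-2}Q(d_0/2)^3>0$.

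In setting (b), with $w=1$, put $g(u)=u(1-u)$. Then $U=g'(u)g'(v)$ and $V=g'(u)\{vg(v)\}'-(g^2)'(u)$. If $\Delta\le1$, then $Z=1-p\Delta$, and any smooth $F$ with $F(0)=F(1)=0$ has $\E F'(u)=-pF(\Delta)/Z$. Therefore
\[
\E U=\frac{p^2g(\Delta)^2}{Z^2},\qquad
\E V=\frac{p^2\Delta\,g(\Delta)^2}{Z^2}+\frac{p\,g(\Delta)^2}{Z}=\frac{p\,g(\Delta)^2}{Z^2}.
\]
If $\Delta>1$, the lags are uniform and both means are zero. So \eqref{eq:ee} holds, with $v_*=g(d_0)^2$.

Let $M$ bound $|U|$ and $|V|$, and put $\epsilon=M\sqrt{2\kappa/n}$. We use the following inequality \citep{Hoe,Az}. If $X_l$ is $\mathcal H_{l+1}$-measurable and $|X_l|\le M$, then $n^{-1}\sum_{l\le n}(X_l-\E[X_l\mid\mathcal H_l])$ exceeds $\epsilon$ with probability at most $e^{-\kappa}$, and the same holds for its negative.

By \eqref{eq:ee}, $U_l-pV_l$ has conditional mean zero, and it is bounded by $2M$. The set
\begin{equation}\label{eq:S}
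\mathcal S=\{p'\in[0,1]:|\bar U-p'\bar V|\le2\epsilon\}
\end{equation}
therefore contains $p$ with probability at least $1-2e^{-\kappa}$. Outside a further event of probability $e^{-\kappa}$, we have $\bar V\ge\gamma v_*p-\epsilon$ on $\mathcal A$.

Suppose that both conclusions hold. If $\epsilon\le\gamma v_*p/2$, then $\bar V\ge\gamma v_*p/2$, and every point of $\mathcal S$ lies within $4\epsilon/(\gamma v_*p)$ of $\bar U/\bar V$. Consequently
\begin{equation}\label{eq:diam}
|p'-p|\le\frac{8\epsilon}{\gamma v_*p}\qquad\text{for all }p'\in\mathcal S\cup\{\hat p\}.
\end{equation}
If $\epsilon>\gamma v_*p/2$, then \eqref{eq:diam} is trivial. The theorem follows with $C=8\sqrt2\,M/(\gamma v_*)$. \qed

\section{Proof of Theorem \ref{th:profile}}

For $\Phi,\Psi\in\mathcal Q$ and a finite measure $H$ on $[0,d]$, put
\[
\mathcal R(\Phi,\Psi,H)=\sup_{a,b\in[0,d]}\Big|\int(\psi*\Phi_{ab}-\phi*\Psi_{ab})\,dH\Big|.
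\]
Clearly $\mathcal R(\Phi,\Phi,H)=0$. The main step is a converse, valid for every $H$ that gives mass to $[d_0,d]$.

\begin{lemma}\label{le:ident}
If $H([d_0,d])>0$ and $\mathcal R(\Phi,\Psi,H)=0$, then $\Psi=\Phi$ on $[0,d_0]$.
\end{lemma}

\begin{proof}
Fix $s\in[0,d_0)$ and put $R_s=\psi*\Phi_{0s}-\phi*\Psi_{0s}$. This is continuous and vanishes on $(-\infty,s]$. Taking $b=a+s$ gives
\[
\int R_s(\Delta-a)\,H(d\Delta)=0
\]
for $0\le a\le d-s$. For larger $a$ the same equation holds trivially.

Let $d^*\ge d_0$ be the largest point in the support of $H$, and let $\check H$ be the image of $H$ under $\Delta\mapsto d^*-\Delta$. The equation says that $R_s*\check H=0$ on $(-\infty,d^*]$, and the support of $\check H$ starts at $0$. Titchmarsh's theorem states that, for nonzero compactly supported measures on the line, the least point of the support of a convolution is the sum of the least points of the two supports \citep[Theorem 4.3.3]{Hor}. Applying it to $R_s\ind_{[0,d^*]}$ and $\check H$ shows that $R_s=0$ on $[0,d^*]$.

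For $0<\epsilon<d_0-s$, the identity $R_s(s+\epsilon)=0$ reads
\[
\int_0^\epsilon\Phi(s+x)\,\psi(\epsilon-x)\Phi(x)\,dx=\int_0^\epsilon\Psi(s+x)\,\phi(\epsilon-x)\Psi(x)\,dx.
\]
The nonnegative weights $\psi(\epsilon-x)\Phi(x)$ and $\phi(\epsilon-x)\Psi(x)$ have the same integral, namely $(\psi*\phi*\ind_{[0,\infty)})(\epsilon)$. This integral is at least $\Psi(\epsilon/2)\Phi(\epsilon/2)>0$. Dividing by it, we find that an average of $\Phi$ over $[s,s+\epsilon]$ equals an average of $\Psi$ over the same interval. Letting $\epsilon\downarrow0$ gives $\Phi(s)=\Psi(s)$. Continuity extends this to $s=d_0$.
\end{proof}

The class $\mathcal Q$ is compact in the uniform norm, by the Arzel\`a--Ascoli theorem. Hence, with the weak topology on measures, the set of triples $(\Phi,\Psi,H)$ satisfying
\[
\sup_{[0,d_0]}|\Phi-\Psi|\ge\varepsilon,\qquad H([0,d])\le(w-d)^{-2},\qquad H([d_0,d])\ge\gamma w^{-2}
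\]
is compact.

The function $(\psi*\Phi_{ab})(\Delta)$ is Lipschitz in $\Delta$ and in $\Phi$. It equals $(\Psi*\Phi_{ab}')(\Delta)$, and $|\Phi_{ab}'|\le2d$, so it is also Lipschitz in $\Psi$. The same is true of $(\phi*\Psi_{ab})(\Delta)$. Thus $\mathcal R$ is a supremum of continuous functions, and is lower semicontinuous. By Lemma \ref{le:ident} there is $\beta>0$ such that $\mathcal R\ge3\beta$ on the compact set above.

The statistic $U^\Psi_{ab}-V^\Psi_{ab}$ is bounded and Lipschitz in $(a,b,\Psi)$, uniformly over lags, since $\chi$ and the total variation of $\zeta_u$ are bounded. By Lemma \ref{le:mom}, the average of its conditional means over the lists is
\[
\int(\psi*\Phi_{ab}-\phi*\Psi_{ab})\,dH_n,\qquad H_n=\frac1n\sum_lZ_l^{-2}\delta_{\Delta_l}.
\]
Cover $[0,d]^2\times\mathcal Q$ by a finite net, fine enough that moving to the nearest net point changes the statistic by at most $\beta/4$. At each net point, apply the inequality of Supplementary Material B with tolerance $\beta/2$. Outside an event of probability at most $C_1e^{-c_1n}$, we obtain
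\[
|\mathcal D(\Psi)-\mathcal R(\Phi,\Psi,H_n)|\le\beta\qquad\text{for all }\Psi\in\mathcal Q.
\]
The set
\begin{equation}\label{eq:S2}
\mathcal S'=\{\Psi\in\mathcal Q:\mathcal D(\Psi)\le\beta\}
\end{equation}
then contains $\Phi$, and so it contains $\hat\Phi$. On $\mathcal A$, the measure $H_n$ satisfies both constraints above. Every $\Psi$ at distance at least $\varepsilon$ from $\Phi$ on $[0,d_0]$ then has $\mathcal D(\Psi)\ge2\beta$, and lies outside $\mathcal S'$. \qed

\section{Proof of Theorem \ref{th:post}}

For any event $\mathcal B$ of the observed data, the data processing inequality gives
\begin{equation}\label{eq:dp}
\Prob_{\theta_0}(\mathcal B)\log\frac1{\mathbb M(\mathcal B)}\le\mathcal K+\log2.
\end{equation}

(i) The set $\mathcal S$ in \eqref{eq:S} is computed from the observed data. Under every $\theta$, it misses that parameter's value of $p$ with probability at most $2e^{-\kappa}$. Averaging over the prior gives $\E_{\mathbb M}\,\Pi(p\notin\mathcal S\mid\mathrm{data})\le2e^{-\kappa}$. By Markov's inequality, the event
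\[
\mathcal B=\{\Pi(p\notin\mathcal S\mid\mathrm{data})>e^{-\kappa/2}\}
\]
has $\mathbb M(\mathcal B)\le2e^{-\kappa/2}\le e^{-\kappa/4}$. By \eqref{eq:dp}, $\Prob_{\theta_0}(\mathcal B)\le4(\mathcal K+1)/\kappa$. On $\mathcal A$, and outside an event of probability $3e^{-\kappa}$, \eqref{eq:diam} places $\mathcal S$ within $(C/p_0)\sqrt{\kappa/n}$ of $p_0$. This proves (i).

(ii) Use the set $\mathcal S'$ of \eqref{eq:S2}, which misses the true profile with probability at most $C_1e^{-c_1n}$ under every $\theta$. The event $\mathcal B=\{\Pi(\Phi\notin\mathcal S'\mid\mathrm{data})>e^{-c_1n/2}\}$ has $\mathbb M(\mathcal B)\le C_1e^{-c_1n/2}$. By \eqref{eq:dp}, $\Prob_{\theta_0}(\mathcal B)=O((\mathcal K+1)/n)\to0$. With probability tending to one, $\mathcal S'$ lies within $\varepsilon$ of $\Phi_0$ on $[0,d_0]$.

(iii) For any set $\mathcal N$ of parameters, $\mathbb M\ge\Pi(\mathcal N)\int\Prob_\theta\,\Pi(d\theta\mid\mathcal N)$. By convexity of the divergence,
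\[
\mathcal K\le\log\frac1{\Pi(\mathcal N)}+\sup_{\theta\in\mathcal N}\mathrm{KL}(\Prob_{\theta_0}\|\Prob_\theta).
\]
The last divergence is at most that for the complete data. By \eqref{eq:complete}, this equals
\[
\E_{\theta_0}\int\big\{\alpha_{\theta_0}(e^{s_1}-1-s_1)+\omega_{\theta_0}(e^{s_0}-1-s_0)\big\}\,dm,\qquad s_1=\log\frac{\alpha_\theta}{\alpha_{\theta_0}},\quad s_0=\log\frac{\omega_\theta}{\omega_{\theta_0}}.
\]
Let $\mathcal N$ be the ball about $\theta_0$ whose radius is a small constant times $K^{-1/2}$, so that $|s_0|,|s_1|\le K^{-1/2}$ on it. Since $e^s-1-s\le s^2$ for $|s|\le1$, the divergence is at most $1$ on $\mathcal N$. Finally, $\Pi(\mathcal N)$ is at least a constant times $K^{-(\dim\theta)/2}$. \qed

\section{Proof of Proposition \ref{pr:sharp}}

All three examples consist of $n$ disjoint pairs, each a source joined to a recipient by one edge. The sources are initial cases, all notified and interviewed at the same time $N$, and each becomes infectious when infected. Contacts occur at rate $r$ during $[N-w,N)$ and at no other time. Recipients are not notified before $N$, and are given a perfect test at $N$.

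(i) Take $r=1$, perfect recall and $\Delta_i=d$, with $d=w/2$ in setting (b). A list is usable if its pair has at least two contacts before the onset and none after it. These events are independent, with a fixed positive probability. So $\Prob(\mathcal A)\to1$ for small $d_0$ and $\gamma$.

The expected number of contacts is $nw$. For $0\le q\le1$, the divergence between Bernoulli laws with means $pq$ and $p'q$ is at most $(p-p')^2/\{p'(1-p')\}$. The complete-data divergence between $p$ and $p'$ is therefore at most $nw(p-p')^2/\{p'(1-p')\}$. By Pinsker's inequality, the laws for $p=1/2$ and $p'=1/2+c_0n^{-1/2}$ are within total variation distance $1/2$ if $c_0$ is small. A uniformly $o_{\Prob}(n^{-1/2})$ error would distinguish them with probability tending to one, which is impossible.

(ii) Let idle contacts from an infectious source to a susceptible recipient be reported with probability $\rho$, and all other idle contacts with probability $\rho'$. Keep the reporting of transmitting contacts fixed. By Theorem \ref{th:lik}, the law of $(\bm I,Y)$ depends on $(r,p,\rho,\rho')$ only through $rp$, $r(1-p)\rho$ and $r\rho'$. For every $\xi>1$, these are unchanged by
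\[
(r,p,\rho,\rho')\mapsto\Big(\xi r,\ \frac p\xi,\ \rho\,\frac{1-p}{\xi-p},\ \frac{\rho'}\xi\Big).
\]
Both models satisfy the relaxed form of (H1). If $\Delta_i\ge w$ for all $i$, then no window contains a time before the onset, and both satisfy (H1) itself.

(iii) Take $r=1$ and perfect recall. Let $q$ equal $1/2$ on $[0,d]$, $1$ on $[2w,2w+d]$, $1/4$ on $[4w,4w+d]$, and $0$ elsewhere. In the first model $p=1/2$, and each $\Delta_i$ is independently $d$ or $2w+d$ with equal probability. In the second $p=1$, and each $\Delta_i$ is independently $4w+d$ or $d$ with equal probability.

In both models, a pair's transmission probability is zero during $[N-w,N-d)$, and during $[N-d,N)$ it is $1/4$ or $1/2$ with equal probability. The infection times of the sources are not observed, so the observed data have the same law. \qed

\end{document}
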